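\documentclass[12pt]{article}

\title{Boundary lattice points and the ellipsoid staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\se}{\stackrel{s}{\hookrightarrow}}

\begin{document}

\maketitle

\begin{abstract}
Cristofaro-Gardiner and Kleinman found three families of rational triangles on which the Ehrhart quasipolynomial is constant. From this they deduced the infinite staircases for symplectic embeddings of an ellipsoid into scalings of $E(1,1)$, $E(1,2)$ and $E(1,\frac32)$. We give short proofs of both results. In a dilate of one of these triangles, the interior lattice points are a translate of the lattice points of a smaller dilate, and the boundary lattice points are indexed by an interval of integers. This determines the Ehrhart quasipolynomial. The embedding obstructions then come from an inclusion between two sets of lattice points. The only outside input is McDuff's embedding criterion, as in the original proof.

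We also recover the accompanying theorem on period collapse and, in the appendix, the fact that volume is the only obstruction for long ellipsoids.
\end{abstract}

\section{Introduction}
\subsection{Statement of results}

Symplectic embeddings between the four-dimensional ellipsoids
\[
E(\alpha,\beta)=\Big\{(z_1,z_2)\in\C^2 : \frac{\pi|z_1|^2}{\alpha}+\frac{\pi|z_2|^2}{\beta}\le 1\Big\}
\]
are governed by a theorem of McDuff. List the numbers $\alpha x+\beta y$, for $(x,y)\in\Z_{\ge0}^2$, in nondecreasing order and with repetitions. The terms $c_0(E(\alpha,\beta)),c_1(E(\alpha,\beta)),\dots$ of this list are Hutchings' {\em ECH capacities} \cite{qech}. We write $\se$ for a symplectic embedding.

\begin{theorem}[{\cite[Thm.~1.1]{hofer}}]\label{thm:mcduff}
$\Int E(\alpha,\beta)\se E(\alpha',\beta')$ if and only if $c_j(E(\alpha,\beta))\le c_j(E(\alpha',\beta'))$ for every $j\ge0$.
\end{theorem}

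Cristofaro-Gardiner and Kleinman \cite{ck} used this criterion to reprove the Fibonacci staircase of McDuff and Schlenk \cite{ms} and the Pell staircase of Frenkel and M\"uller \cite{fm}, and to find a third staircase. Their argument rests on an identity between Ehrhart quasipolynomials. The purpose of this paper is to prove that identity, and the staircases, by a direct count.

Let $\T_{u,v}$ be the triangle with vertices $(0,0)$, $(u,0)$ and $(0,v)$. For a rational triangle $\T$, the function $L_\T(t)=\#(t\T\cap\Z^2)$ of a positive integer $t$ is its {\em Ehrhart quasipolynomial}. The least common period of the coefficients is the {\em period} of $\T$. Triangles with the same function $L_\T$ are {\em Ehrhart equivalent}. Throughout the paper,
\[
(k,l)\in\{(1,1),(2,1),(3,2)\},\qquad m=k+l+1,
\]
and $p,q$ are positive integers. In each case $kl$ divides $m$.

\begin{theorem}[{\cite[Thm.~1.2]{ck}}]\label{thm:ehrhart}
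Let $kp$ and $lq$ be relatively prime. The triangles $\T_{\frac{q}{kp},\frac{p}{lq}}$ and $\T_{\frac1k,\frac1l}$ are Ehrhart equivalent exactly when
\begin{equation}\label{eqn:dioph}
kp^2+lq^2+1=mpq.
\end{equation}
\end{theorem}

To pass from triangles to ellipsoids, put
\[
\N(\alpha,\beta;t)=\#\{(x,y)\in\Z_{\ge0}^2:\alpha x+\beta y\le t\}.
\]
For $t>0$ this counts the lattice points of $t\T_{1/\alpha,1/\beta}$. It is also the number of $j$ with $c_j(E(\alpha,\beta))\le t$. So the inequalities of Theorem~\ref{thm:mcduff}, with target $E(k,l)$, say that $\N(\alpha,\beta;t)\ge\N(k,l;t)$ for all $t\geq 0$. The left side is nondecreasing in $t$, and the right side jumps only at integers. This gives the form of McDuff's theorem used in \cite{ck}:

\begin{lemma}\label{lem:criterion}
$\Int E(\alpha,\beta)\se E(k,l)$ if and only if $\N(\alpha,\beta;t)\ge\N(k,l;t)$ for every positive integer $t$.
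\end{lemma}

The staircases appear in the graph of
\[
c(a,b)=\inf\{\mu:E(1,a)\se E(\mu,b\mu)\}.
\]
Let $\kappa_n=l$ for even $n$ and $\kappa_n=k$ for odd $n$. Define $r_{-1}=r_0=r_1=1$ and
\begin{equation}\label{eqn:recurrence}
r_{n+2}=\frac{m}{\kappa_n}r_{n+1}-r_n\qquad(n\ge0).
\end{equation}
For $n\ge0$ set
\[
a_n=\frac{\kappa_{n+1}r_{n+1}^2}{\kappa_nr_n^2},\qquad b_n=\frac{r_{n+2}}{r_n},\qquad\text{and let}\quad \phi=\frac{\big(m+\sqrt{m^2-4kl}\big)^2}{4kl}.
\]
These are the numbers $r(k,l)_n$, $a(k,l)_n$, $b(k,l)_n$ and $\phi(k,l)$ of \cite{ck}. We check in \S\ref{sec:solutions} that $\frac kl=a_0<b_0<a_1<b_1<\cdots$, with limit $\phi$.

\begin{theorem}[{\cite[Thm.~1.4]{ck}}]\label{thm:staircase}
On the interval $[1,\phi]$ we have
\[
c\big(a,\tfrac kl\big)=\begin{cases}
1 & \text{for } a\in[1,\frac kl],\\[2pt]
a\big/\sqrt{\frac kl a_n} & \text{for } a\in[a_n,b_n],\\[4pt]
\sqrt{\frac lk a_{n+1}} & \text{for } a\in[b_n,a_{n+1}],
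\end{cases}
\]
and $c(\phi,\frac kl)=\sqrt{\frac lk\phi}$.
\end{theorem}

\begin{remark}
For $a\ge m^2/(kl)$, the function $c(a,\frac kl)$ equals the volume bound $\sqrt{la/k}$. This is also from \cite{ck}, and the appendix gives a short proof.
\end{remark}

The triangles of Theorem~\ref{thm:ehrhart} have vertices with arbitrarily large denominators, but their period is only $kl$. This is an instance of {\em period collapse}. For $l=1$ there is a converse.

\begin{theorem}[{\cite[Thm.~1.6]{ck}}]\label{thm:collapse}
Let $p$ and $q$ be relatively prime, and consider the condition\footnote{For $(k,l)=(3,2)$, the arXiv version of \cite{ck} has $r(2,1)$ in place of $r(3,2)$ in the last entry, which we read as a misprint.} that for some $n\ge0$
\begin{equation}\label{eqn:families}
(p,q)=(r_{2n\pm1},r_{2n})\quad\text{or}\quad(p,q)=(lr_{2n},kr_{2n\pm1}).
\end{equation}
\begin{enumerate}[(i)]
\item For $(k,l)=(1,1)$ or $(2,1)$, the triangle $\T_{\frac q{kp},\frac p{lq}}$ has period $kl$ if and only if \eqref{eqn:families} holds.
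\item For $(k,l)=(3,2)$, it has period $6$ whenever \eqref{eqn:families} holds.
\end{enumerate}
\end{theorem}

In \cite{ck}, Theorem~\ref{thm:ehrhart} is proved by evaluating Fourier--Dedekind sums, using finite Fourier analysis and Rademacher reciprocity. The lower bounds in Theorem~\ref{thm:staircase} are obtained there by locating and computing one ECH capacity for each step. Period collapse was later explained by {\em mutations} \cite{acgk,kw}, which are piecewise linear maps relating neighboring solutions of a Markov-type equation. On that route one constructs the maps and then joins each solution to $(1,1)$ by a descent. Almost toric mutations also produce the sharp embeddings \cite{cv,chmp}, and \cite{chmp} obtains the obstructions from lattice paths that are counted case by case. Singular algebraic curves give a further approach \cite{msi,evans}. These geometric methods reach targets that we do not treat.

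Our proof of Theorem~\ref{thm:ehrhart} handles each solution of \eqref{eqn:dioph} by itself, with no exponential sums, mutations or descent. Its closest precedent is the work of Cristofaro-Gardiner, Li and Stanley \cite[\S2.1]{cls}. They count lattice points in certain {\em irrational} triangles, including the limits of ours, by translating in the direction $(1,1)$. Step~1 of \S\ref{sec:ehrhart} is that idea, and is also a familiar property of polytopes with integral dual \cite{hibi}. McAllister and Williford \cite{mw} study polygons with integral dual through their boundary lattice points. Their Fibonacci examples are equivalent to the threefold dilates of our triangles for $k=l=1$.

We add two observations. Step~2 of \S\ref{sec:ehrhart} counts the boundary lattice points of every dilate at once, including those on the rational hypotenuse. Lemma~\ref{lem:obstruction} shows that the obstructions follow from Theorem~\ref{thm:ehrhart} with no further counting. The complete proof of Theorem~\ref{thm:staircase} consists of \S\ref{sec:ehrhart}, \S\ref{sec:sequence} and \S\ref{sec:staircase}.

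\section{Preliminaries}\label{sec:prelim}

From now on we abbreviate
\[
A=kp^2,\qquad B=lq^2,\qquad \T=\T_{\frac q{kp},\frac p{lq}}.
\]
Thus $t\T$ is the region $x,y\ge0$, $Ax+By\le pqt$. Set $L(t)=\N(A,B;pqt)$ for every integer $t$. Then $L(t)=L_\T(t)$ for $t>0$, while $L(0)=1$ and $L(t)=0$ for $t<0$.

Equation \eqref{eqn:dioph} reads $A+B+1=mpq$. Since $kl$ divides $m$, any common divisor of $kp$ and $lq$ divides $A$, $B$ and $mpq$. Hence, for a solution of \eqref{eqn:dioph}, the numbers $kp$ and $lq$ are automatically relatively prime, and so are $A$ and $B$.

If $U$ and $V$ are positive integers, then $\T_{U,V}$ is half of a lattice rectangle whose diagonal contains $\gcd(U,V)+1$ lattice points. Therefore
\begin{equation}\label{eqn:rectangle}
\#(\T_{U,V}\cap\Z^2)=\frac{UV+U+V+\gcd(U,V)}{2}+1.
\end{equation}

This already proves that \eqref{eqn:dioph} is necessary in Theorem~\ref{thm:ehrhart}. Dilating the two triangles by $klpq$ gives $\T_{B,A}$ and $\T_{lpq,kpq}$. These have the same product $UV$, and their values of $U+V+\gcd(U,V)$ are $A+B+1$ and $mpq$. So their lattice point counts agree only if \eqref{eqn:dioph} holds.

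\section{Proof of Theorem~\ref{thm:ehrhart}}\label{sec:ehrhart}

It remains to prove sufficiency. Assume that $A+B+1=mpq$, and fix a positive integer $t$.

\medskip
{\em Step 1. The interior of $t\T$ contains $L(t-m)$ lattice points.} Such a point has the form $(x+1,y+1)$, with $x,y\in\Z_{\ge0}$ and
\[
A(x+1)+B(y+1)\le pqt-1.
\]
This inequality is the same as $Ax+By\le pq(t-m)$.

\medskip
{\em Step 2. The boundary of $t\T$ contains $M=mt/(kl)$ lattice points.} Note that $M$ is an integer, and that $ABM=mp^2q^2t$. The legs of $t\T$ have lengths $X=pqt/A$ and $Y=pqt/B$, and $X+Y<M$ because $A+B<mpq$. Consider
\[
\gamma(s)=\big(Bs-pqt,\;A(M-s)-pqt\big),\qquad s\in\R.
\]
At these points $Ax+By=ABM-(A+B)pqt=pqt$, so $\gamma$ parametrizes the line containing the hypotenuse. Both coordinates of $\gamma(s)$ are positive exactly when $Y<s<M-X$. Since $A$ and $B$ are relatively prime, $\gamma(s)$ is a lattice point exactly when $s$ is an integer. The boundary lattice points are therefore listed, each once, by
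\[
\begin{array}{ll}
(0,s) & \text{for integers } 0\le s\le Y,\\[2pt]
\gamma(s) & \text{for integers } Y<s<M-X,\\[2pt]
(M-s,0) & \text{for integers } M-X\le s<M.
\end{array}
\]
The three ranges partition $\{0,1,\dots,M-1\}$.

\medskip
{\em Step 3.} Adding the two counts gives
\begin{equation}\label{eqn:key}
L(t)=L(t-m)+\frac{mt}{kl}\qquad(t\ge1).
\end{equation}
Together with the values of $L$ for $t\le0$, this determines $L$, and none of these data involve $p$ or $q$. So all solutions of \eqref{eqn:dioph} give Ehrhart equivalent triangles. One solution is $(p,q)=(1,1)$, which gives $\T_{\frac1k,\frac1l}$. \qed

\begin{remark}
The polynomial $t(t+m)/(2kl)$ also satisfies \eqref{eqn:key}. Hence
\begin{equation}\label{eqn:closed}
L(t)=\frac{t(t+m)}{2kl}+\varepsilon(t)\qquad(t>-m),
\end{equation}
where $\varepsilon(t)$ depends only on $t$ modulo $m$. The range $-m<t\le0$ gives $\varepsilon(0)=1$ and $\varepsilon(\rho)=\rho(m-\rho)/(2kl)$ for $0<\rho<m$. This is the formula found in \cite[\S2.1]{cls} for the irrational limit. In our three cases, $(\varepsilon(0),\dots,\varepsilon(m-1))$ equals
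\[
(1,1,1),\qquad \big(1,\tfrac34,1,\tfrac34\big),\qquad \big(1,\tfrac5{12},\tfrac23,\tfrac34,\tfrac23,\tfrac5{12}\big).
\]
In particular the period is exactly $kl$, and $\varepsilon\le1$.
\end{remark}

\section{Solutions to \eqref{eqn:dioph}}\label{sec:solutions}

This section uses the classical device of exchanging the two roots of a quadratic, as does \cite[\S4]{ck}.

\subsection{The sequence $r_n$}\label{sec:sequence}

\begin{lemma}\label{lem:sequence}
The $r_n$ are positive integers, and for $n\ge0$,
\begin{align}
\kappa_nr_n^2+\kappa_{n+1}r_{n+1}^2+1&=mr_nr_{n+1},\label{eqn:rsol}\\
\kappa_nr_nr_{n+2}&=\kappa_{n+1}r_{n+1}^2+1.\label{eqn:rprod}
\end{align}
\end{lemma}

\begin{proof}
The $r_n$ are integers because $\kappa_n$ divides $m$. Equation \eqref{eqn:rsol} holds for $n=0$. If it holds for $n$, then $r_n$ is a root of
\[
\kappa_nz^2-mr_{n+1}z+\kappa_{n+1}r_{n+1}^2+1,
\]
and by \eqref{eqn:recurrence} the other root is $r_{n+2}$. This gives \eqref{eqn:rsol} for $n+1$. The product of the roots gives \eqref{eqn:rprod}, which shows inductively that $r_{n+2}>0$.
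\end{proof}

Equation \eqref{eqn:rsol} says that the pairs $(r_{2n\pm1},r_{2n})$ solve \eqref{eqn:dioph}. Put
\[
\alpha_n=\frac{\kappa_nr_n}{r_{n+1}},\qquad \beta_n=\frac{\kappa_{n+1}r_{n+1}}{r_n},
\]
so that
\begin{equation}\label{eqn:alphabeta}
\alpha_n\beta_n=kl,\qquad a_n=\frac{\beta_n}{\alpha_n},\qquad b_n=\frac{\beta_n}{\alpha_{n+1}}.
\end{equation}
By \eqref{eqn:rprod}, $\alpha_n$ is strictly decreasing. Hence $\beta_n$ is strictly increasing, and $a_n<b_n<a_{n+1}$. In particular $r_{n+2}/r_n=b_n>a_0\ge1$, so the integers $r_n$ tend to infinity. By \eqref{eqn:rsol}, $\alpha_n+\beta_n=m-1/(r_nr_{n+1})$. Thus $\alpha_n$ and $\beta_n$ converge to the smaller and larger roots of $z^2-mz+kl$, and $a_n=\beta_n^2/(kl)$ converges to $\phi$.

\subsection{Classification}

The next result is needed only for the ``only if'' part of Theorem~\ref{thm:collapse}(i).

\begin{proposition}\label{prop:descent}
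Suppose that $kp^2+lq^2+1=m'pq$, where $m'$ is an integer multiple of $kl$. Then $m'=m$. Moreover $(p,q)=(r_{2n\pm1},r_{2n})$ for some $n\ge0$, possibly after exchanging $p$ and $q$ when $k=l=1$.
\end{proposition}

\begin{proof}
As in \S\ref{sec:prelim}, $A$ and $B$ are relatively prime. The maps
\[
\sigma:\ p\mapsto\frac{m'q}{k}-p=\frac{B+1}{kp},\qquad \tau:\ q\mapsto\frac{m'p}{l}-q=\frac{A+1}{lq},
\]
each fixing the other coordinate, are involutions of the set of positive integer solutions. The first lowers $p$ if $A>B+1$, and the second lowers $q$ if $B>A+1$. So they lead to a solution with $|A-B|\le1$.

We claim that this solution is $(1,1)$. If $A=B$, both equal $1$. If $A=B+1$, then $lq$ divides both $B$ and $A+1=B+2$. So $lq\le2$, and $(A,B)$ is $(2,1)$, $(3,2)$ or $(5,4)$. The last is impossible, since $A=kp^2$ with $k\le3$, and the others force $p=q=1$. The case $B=A+1$ is symmetric. This proves the claim, and it follows that $m'=m$.

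By \eqref{eqn:recurrence}, applying $\tau,\sigma,\tau,\dots$ to $(1,1)=(r_1,r_0)$ produces $(r_1,r_2)$, $(r_3,r_2)$, $(r_3,r_4),\dots$. If $k>1$, then $\sigma$ fixes $(1,1)$, so this is the whole orbit. If $k=l=1$, then starting with $\sigma$ produces the same pairs with their coordinates exchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:staircase}}\label{sec:staircase}

As in \cite{ms,ck}, we find an embedding at each $a_n$ and an obstruction at each $b_n$, and these determine the rest of the graph. It is convenient to fix the target. Let
\[
\lambda(a)=\sup\{\lambda:\Int E(\lambda,\lambda a)\se E(k,l)\}.
\]
Using closed ellipsoids would not change this supremum, so rescaling gives $c(a,\frac kl)=l/\lambda(a)$.

\subsection{The embedding at $a_n$}

Up to order, $\alpha_n$ and $\beta_n$ are $kp/q$ and $lq/p$ for the solution of \eqref{eqn:dioph} supplied by \eqref{eqn:rsol}. By Theorem~\ref{thm:ehrhart},
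\begin{equation}\label{eqn:equal}
\N(\alpha_n,\beta_n;t)=\N(k,l;t)\qquad\text{for all integers }t\ge1.
\end{equation}
Lemma~\ref{lem:criterion} then gives
\begin{equation}\label{eqn:embedding}
\Int E(\alpha_n,\beta_n)\se E(k,l).
\end{equation}

\subsection{The obstruction at $b_n$}

\begin{lemma}\label{lem:obstruction}
If $\alpha>\alpha_{n+1}$ and $\beta>\beta_n$, then $\Int E(\alpha,\beta)$ does not embed symplectically into $E(k,l)$.
\end{lemma}

\begin{proof}
Take the integer $t=\kappa_{n+1}r_{n+1}=\alpha_{n+1}r_{n+2}=\beta_nr_n$. Suppose that $(x,y)\in\Z_{\ge0}^2$ satisfies $\alpha x+\beta y\le t$. Then $x/r_{n+2}+y/r_n<1$, so
\[
r_nx+r_{n+2}y\le r_nr_{n+2}-1.
\]
Using $\beta_n/\alpha_n=a_n<b_n=r_{n+2}/r_n$ and then \eqref{eqn:rprod}, we obtain
\[
\alpha_nx+\beta_ny\;\le\;\frac{\kappa_n(r_nx+r_{n+2}y)}{r_{n+1}}\;\le\;\frac{\kappa_nr_nr_{n+2}-1}{r_{n+1}}\;=\;t.
\]
So every point counted by $\N(\alpha,\beta;t)$ is counted by $\N(\alpha_n,\beta_n;t)$. The point $(0,r_n)$ is counted only by the latter. By \eqref{eqn:equal}, $\N(\alpha,\beta;t)<\N(k,l;t)$, and Lemma~\ref{lem:criterion} applies.
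\end{proof}

\subsection{Calculating $c(a,\frac kl)$}

Let $a\in[a_n,a_{n+1}]$. By \eqref{eqn:alphabeta},
\[
E(\beta_n/a,\beta_n)\subset E(\alpha_n,\beta_n),\qquad E(\alpha_{n+1},\alpha_{n+1}a)\subset E(\alpha_{n+1},\beta_{n+1}).
\]
So \eqref{eqn:embedding} shows that $\lambda(a)$ is at least $\beta_n/a$ and at least $\alpha_{n+1}$. Lemma~\ref{lem:obstruction} rules out every $\lambda$ that exceeds both. Therefore
\[
\lambda(a)=\max\{\beta_n/a,\ \alpha_{n+1}\}.
\]
The first term is the maximum for $a\le b_n$, and the second for $a\ge b_n$. Substituting $\beta_n=\sqrt{kla_n}$ and $\alpha_{n+1}=\sqrt{kl/a_{n+1}}$ into $c=l/\lambda$ gives the formulas in the theorem.

For $a\in[1,\frac kl]$ we have $E(l,la)\subset E(l,k)$, while $\N(\lambda,\lambda a;l)=1<\N(k,l;l)$ if $\lambda>l$. So $\lambda(a)=l$ and $c(a,\frac kl)=1$.

Finally, inclusions of ellipsoids give $\beta_n/\phi\le\lambda(\phi)\le\lambda(a_n)=\alpha_n$, and both bounds tend to $\sqrt{kl/\phi}$. \qed

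\section{Proof of Theorem~\ref{thm:collapse}}

Replacing $(p,q)$ by $(lq,kp)$ reflects $\T$ in the line $x=y$. This does not change $L_\T$, and it carries the first family in \eqref{eqn:families} to the second. The first family solves \eqref{eqn:dioph}, so its triangles have period $kl$ by \eqref{eqn:closed}. This proves (ii) and the ``if'' part of (i).

Conversely, let $l=1$ and $k\in\{1,2\}$, and suppose that $\T$ has period $k$. Assume first that $kp$ and $q$ are relatively prime. The function $P(s)=L(ks)$ is a polynomial on the positive integers. For $s=jpq$ we have $ks\T=\T_{jB,jA}$, so \eqref{eqn:rectangle} gives
\[
P(s)=\frac{ks^2+m's}{2}+1,\qquad\text{where } m'=\frac{A+B+1}{pq}.
\]
This holds for infinitely many $s$, hence for all $s\ge1$. Since $P(1)$ is an integer, $m'$ is an integer of the same parity as $k$. Thus $k$ divides $m'$, and Proposition~\ref{prop:descent} gives \eqref{eqn:families}.

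If $kp$ and $q$ are not relatively prime, then $k=2$ and $q$ is even. The pair $(q/2,p)$ gives the reflection of $\T$ and falls under the case just treated. It therefore lies in the first family of \eqref{eqn:families}, and $(p,q)$ lies in the second. \qed

\appendix
\section{Appendix}

The following result is proved in \cite{ck} with weight sequences. Counting by rows is enough; compare the trapezoid estimate credited to Poonen in \cite[\S2.1]{cls}.

\begin{theorem}[{\cite[Thm.~A.1]{ck}}]
If $a\ge m^2/(kl)$, then $c(a,\frac kl)=\sqrt{la/k}$.
\end{theorem}

\begin{proof}
Let $\alpha=\sqrt{kl/a}$ and $\beta=\alpha a$, so that $\alpha\beta=kl$ and $\beta\ge m$. Comparing volumes gives $\lambda(a)\le\alpha$. It remains to embed $\Int E(\alpha,\beta)$ into $E(k,l)$.

Fix an integer $t\ge1$ and let $f(y)=\max\{0,(t-\beta y)/\alpha\}$. For each integer $y\in[0,t/\beta]$, the row at height $y$ contributes more than $f(y)$ points to $\N(\alpha,\beta;t)$. Since $f$ is convex, the trapezoid rule overestimates its integral. Hence
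\[
\N(\alpha,\beta;t)>\sum_{y\ge0}f(y)\ge\frac{f(0)}2+\int_0^\infty f(y)\,dy=\frac{t(t+\beta)}{2kl}\ge\N(k,l;t)-1,
\]
where the last step uses $\beta\ge m$, \eqref{eqn:closed} and $\varepsilon\le1$. Both counts are integers, so $\N(\alpha,\beta;t)\ge\N(k,l;t)$. Lemma~\ref{lem:criterion} gives the embedding.
\end{proof}

\end{document}
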